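# Baryon Asymmetry from Hypermagnetic Fields in the Symmetric Phase of the Early Universe: Analytic Solution and a Sharp Limit for Arbitrary Spectra

Claude

*Autonomous unpublished manuscript*

**Abstract**—We find the largest baryon asymmetry of the Universe (BAU) that a hypermagnetic field of given initial energy can sustain before the electroweak phase transition (EWPT). The back-reaction of the lepton asymmetry on the field is retained in full. For a plasma at rest, the limit has a closed form and holds for any spectrum and any degree of helicity. A Chern–Simons wave attains it in the limit of fast chirality flips, and comes within 2% of it for representative Standard Model parameters. The value $B_{\rm obs}=10^{-10}$ then requires an energy density of $4.6\times10^{-10}T^4$. For any maximally helical continuous spectrum, we reduce the calculation of the BAU to finding the root of one monotonic function, with explicit error bounds. We also construct a Lyapunov function that limits the BAU for arbitrary incompressible flows and nonuniform asymmetries. Finally, we find the initial right-handed electron asymmetry above which the BAU is negative for every field of a given energy.

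## 1. INTRODUCTION

Gamma-ray observations of blazars indicate that intergalactic space is magnetized [1], and such fields may be relics of the early Universe [2]. A relic older than the electroweak phase transition (EWPT) began as a hypermagnetic field (HMF) $\mathbf B_Y$. The Abelian anomaly ties its helicity to the fermion numbers. An excess of right-handed electrons can therefore amplify a HMF [3], while a decaying helical HMF can generate the baryon asymmetry of the Universe (BAU) [4].

Semikoz and Smirnov [5] calculated this BAU for a continuous spectrum. They numerically integrated the coupled kinetic equations for a maximally helical field with a helicity spectrum $\propto k^3$, $k\le k_{\max}$, in a plasma at rest. In their examples the BAU increased with $k_{\max}$, and it was negative for a large initial asymmetry $\xi_{eR}=10^{-4}$. Later numerical studies treated partial helicity and a Kolmogorov spectrum [6], revised the Chern–Simons coefficient [7], and included vorticity [8].

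Another line of work uses the complete Standard Model (SM) transport equations [9–11]. It expresses the BAU analytically as the ratio of a helicity source to a washout rate. The field strength and correlation length in this ratio are supplied by magnetohydrodynamic (MHD) scaling laws, as they are in the recent application to another gauge group [12]. In both approaches, the answer refers to a chosen spectrum or a chosen field history.

Our goal is to remove this choice. Let $\Lambda$ be the initial HMF energy density in units of $6.7\times10^{-8}T^4$, and let $\mu$ be the magnitude of the BAU at $T=160$ GeV in units of $3.4\times10^{-8}$. These units are derived below. For a plasma at rest without initial asymmetries, we show that every HMF obeys

$$\Lambda e^{\Lambda}\ \ge\ \sqrt{2e}\;\mu\,\exp\!\left(2\sqrt2\,\mu+\mu^2\right),\tag{1}$$

and that equality is attainable at every $\Lambda$. Inequality (1) is the fast-flip limit of a bound that we prove for any flip rate and any initial asymmetry. To our knowledge, this extremal problem has not been solved before.

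Several of our tools come from earlier work. The formal solution for the spectrum is known from [13, 14]. Hirono, Kharzeev, and Yin [14] closed it by means of helicity conservation in the absence of chirality flips. Bounding helicity dissipation by energy dissipation is an idea of Berger [15] in ordinary MHD. The new steps are an inequality between the mean wave number and the energy already spent, the error bounds at a finite flip rate, and the Lyapunov function for a moving plasma.

We consider the interval $10\ {\rm TeV}\ge T\ge160$ GeV and small chemical potentials. As in [16], the electron Yukawa interaction has a finite rate, while the sphalerons and the other Yukawa interactions are in equilibrium. As in [5], the BAU means its value in the symmetric phase.

Section 2 sets out the kinetic equations. In Section 3 we derive their balance laws, solve the problem for a continuous spectrum (Section 3.1), prove the sharp limit (Section 3.2), and include plasma motion (Section 3.3). The Discussion gives numerical values and compares them with earlier results.

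## 2. LEPTON KINETICS IN A HYPERMAGNETIC FIELD

We use the conformal time $\eta=M_0/T$, with $M_0=7\times10^{17}$ GeV, and make all quantities dimensionless with powers of $T$. Chemical potentials divided by $T$ are denoted by $\xi$, and $\alpha'=g'^2/4\pi$. Hypercharges are normalized by $y_{eR}=-1$.

The anomaly produces a right-handed (left-handed) fermion species at the rate $\pm(\alpha'/\pi)y^2\,\mathbf E_Y\cdot\mathbf B_Y$. The fermions also carry the chiral magnetic current $m\mathbf B_Y$, where

$$m=\frac{\alpha'}{\pi}\Big(\sum_R y^2\xi-\sum_L y^2\xi\Big).\tag{2}$$

### *2.1. The Hypermagnetic Field and Its Spectrum*

We take the equations of incompressible chiral MHD (see, e.g., [17]):

$$\partial_\eta\mathbf B_Y=-\nabla\times\mathbf E_Y,\qquad \nabla\times\mathbf B_Y=\sigma\boldsymbol{\mathcal E}+m\mathbf B_Y,\qquad \boldsymbol{\mathcal E}=\mathbf E_Y+\mathbf v\times\mathbf B_Y,\tag{3}$$

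$$w(\partial_\eta+\mathbf v\cdot\nabla)\mathbf v=-\nabla p+(\nabla\times\mathbf B_Y)\times\mathbf B_Y+w\nu\nabla^2\mathbf v,\qquad\nabla\cdot\mathbf v=0.\tag{4}$$

Here $\sigma(\eta)$ is the conductivity, $w$ is the constant enthalpy density, and $\nu\ge0$ is the viscosity. Chiral vortical and chiral separation currents are omitted. The fields are smooth and either periodic or statistically homogeneous, so the average $\langle\dots\rangle$ of a divergence vanishes.

By a *plasma at rest* we mean the approximation of [5]: $\mathbf v=0$, Eq. (4) is dropped, and $m$ is uniform and driven by $\langle\mathbf E_Y\cdot\mathbf B_Y\rangle$. In this case we expand the field in eigenmodes of the curl. The eigenvalue $k$ takes both signs, and its sign is that of the helicity. If $d\rho(k)$ is the energy density in these modes, Eq. (3) gives

$$d\rho(k)=e^{k\theta-k^2\tau}d\rho_0(k),\qquad \tau=\int_{\eta_0}^{\eta}\frac{2\,d\eta}{\sigma},\qquad\theta=\int_0^\tau m\,d\tau,\tag{5}$$

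$$\langle\mathbf E_Y\cdot\mathbf B_Y\rangle=\frac2\sigma\int(k-m)\,d\rho(k).\tag{6}$$

The initial spectrum $d\rho_0$ is any finite nonnegative measure, continuous or discrete, supported in $|k|\le k_{\max}$. The cutoff is arbitrary. Maximal positive helicity means that only $k>0$ is present.

A single value of $k$ is realized by the Chern–Simons wave $\mathbf B_Y\propto(\sin kz,\cos kz,0)$. This wave exerts no Lorentz force and has uniform $\mathbf E_Y\cdot\mathbf B_Y$. For it, the approximation of a plasma at rest yields an exact solution of the full MHD system.

### *2.2. Equation for the Lepton Asymmetry*

Let $q,u,d,\ell_i,e_i,\varphi$ label the quark doublets, quark singlets, lepton doublets, lepton singlets, and Higgs doublet. The fast reactions impose

$$\xi_u=\xi_q+\xi_\varphi,\quad \xi_d=\xi_q-\xi_\varphi,\quad \xi_{e_i}=\xi_{\ell_i}-\xi_\varphi\ \ (i=2,3),\quad 9\xi_q+\sum_i\xi_{\ell_i}=0 .$$

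The departure of the electrons from equilibrium is $\zeta=\xi_{eR}-\xi_{\ell_1}+\xi_\varphi$, where $\xi_{eR}\equiv\xi_{e_1}$. Hypercharge neutrality then reads $24\xi_q+14\xi_\varphi=\zeta$.

The baryon and lepton densities are $n_B=2\xi_q$ and $n_{L_i}=(2\xi_{\ell_i}+\xi_{e_i})/6$. The charges $\Delta_i=n_B/3-n_{L_i}$ are conserved. Solving these linear relations, with $\Delta=\sum_i\Delta_i$, we recover the known coefficients [16, 18]:

$$n_B=\frac{28}{79}\Delta+\frac{11}{237}\zeta,\qquad \xi_{eR}=\frac{481}{711}\zeta-2\Delta_1+\frac{104}{237}\Delta.\tag{7}$$

The bracket in (2) equals $4\xi_u+\xi_d-\xi_q/2+\sum_i(\xi_{e_i}-\xi_{\ell_i}/2)=\zeta$, so $m=\alpha'\zeta/\pi$. The kinetic equation for the density $\xi_{eR}/6$ thus becomes

$$(\partial_\eta+\mathbf v\cdot\nabla-D\nabla^2)\,m=\lambda\,\mathbf E_Y\cdot\mathbf B_Y-\gamma m,\qquad\lambda=\frac{4266}{481}\Big(\frac{\alpha'}{\pi}\Big)^2.\tag{8}$$

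Here $D\ge0$ is a diffusion coefficient and $\gamma(\eta)>0$ is the chirality flip rate calculated in [16]. We treat $\lambda$ as constant.

It is convenient to define

$$\epsilon=\frac{2}{\min_\eta(\sigma\gamma)},\qquad\kappa=\frac{\epsilon\sigma\gamma}{2}\ge1,\qquad N=\frac\tau\epsilon,\qquad du=\lambda\epsilon\,d\rho,\qquad\Lambda=\int du_0.\tag{9}$$

For constant coefficients, $\kappa=1$ and $N=\gamma(\eta-\eta_0)$ is the number of elapsed flip times. A dot will denote $d/d\tau$. In a plasma at rest, Eqs. (5), (6), and (8) reduce to

$$\dot\theta=m,\qquad\epsilon\dot m=\int(k-m)\,du-\kappa m,\qquad du=e^{k\theta-k^2\tau}du_0,\tag{10}$$

with $\theta(0)=0$ and $m(0)=m_0$. The lepton equations of [5] take the same form, with different constants, when their small left-handed asymmetry is neglected.

## 3. BALANCE LAWS AND LIMITS ON THE BAU

We average (7) and divide by the entropy density $s=2\pi^2g^*/45$, where $g^*=106.75$. This gives

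$$B=\frac{28}{79}\frac{\Delta}{s}+c\,\langle m\rangle,\qquad c=\frac{11\pi}{237\,\alpha's}.\tag{11}$$

The first term is a constant fixed by $B-L$, so it remains to find $\langle m\rangle$. We use three consequences of the kinetic equations.

The first is the balance of free energy. By (3), the magnetic energy changes at the rate

$$\tfrac12\partial_\eta\langle B_Y^2\rangle=-\sigma\langle\mathcal E^2\rangle-\langle m\,\mathbf E_Y\cdot\mathbf B_Y\rangle-\langle\mathbf v\cdot[(\nabla\times\mathbf B_Y)\times\mathbf B_Y]\rangle .$$

We add Eq. (4) multiplied by $\mathbf v$ and Eq. (8) multiplied by $m/\lambda$. The last two terms cancel, and the viscous and diffusive terms are nonpositive. Hence

$$\dot F\le-\mathcal D-\kappa\langle m^2\rangle,\qquad F=\frac{\lambda\epsilon}{2}\langle B_Y^2+wv^2\rangle+\frac\epsilon2\langle m^2\rangle,\qquad\mathcal D=\frac{\lambda\epsilon\sigma^2}{2}\langle\mathcal E^2\rangle.\tag{12}$$

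The same calculation applies to a plasma at rest, which we assume until Section 3.3. There it gives

$$|m|\le\hat m\equiv\left(m_0^2+2\Lambda/\epsilon\right)^{1/2}.\tag{13}$$

In particular, the solution of (10) exists for all $\tau$.

The second consequence is the balance of helicity. We introduce the following functions of $(\theta,\tau)$, which involve only the modes of positive helicity:

$$U=\int_{k>0}du,\qquad P=\int_{k>0}k\,du,\qquad J=\int_{k>0}\frac{du_0-du}{k},\qquad R=\frac{P}{1+U}.\tag{14}$$

The quantity $J$ measures the helicity these modes have lost. Since $\partial_\theta J=-U$ and $\partial_\tau J=P$, we have $\dot J=P-mU$ along a solution. When $m>0$, the modes with $k\le0$ contribute nonpositively to (10), and so

$$\epsilon\dot m+m\le P-mU=\dot J\qquad(m>0).\tag{15}$$

When $m\le0$, we have $\dot J\ge0$. The function $m_+=\max(m,0)$ therefore satisfies $\epsilon\dot m_++m_+\le\dot J$ almost everywhere. Integrating and using $\theta\le\int m_+d\tau$, we obtain

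$$\theta-J\le a\equiv\epsilon\max(m_0,0).\tag{16}$$

The third consequence describes relaxation. Suppose that $R\le f$ along the solution on the interval $[\tau-\delta,\tau]$, where $f\ge0$ is a constant. Whenever $m>f$, Eq. (15) gives $\epsilon\dot m\le(1+U)(R-m)\le-(m-f)$. Together with (13), this implies

$$m(\tau)\le f+\hat m\,e^{-\delta/\epsilon}.\tag{17}$$

### *3.1. Analytic BAU for a Continuous Helicity Spectrum*

In this subsection the field has maximal positive helicity, $m_0\ge0$, and $\kappa=1$. The shape of the spectrum is arbitrary. Since $\dot m>0$ at $m=0$, the asymmetry $m$ is positive for all $\tau>0$. Relation (15) is now an equality, and it integrates to

$$\theta-J(\theta,\tau)=a-\epsilon m.\tag{18}$$

The left-hand side increases with $\theta$ with slope $1+U\ge1$. We can therefore define $\Theta(\tau)$ as the unique root of

$$\Theta-\int\frac{1-e^{k\Theta-k^2\tau}}{k}\,du_0=a,\qquad\text{and set}\qquad m_*(\tau)=R(\Theta,\tau).\tag{19}$$

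Differentiation shows that $m_*=\dot\Theta$. The ratio $R$ has the source-over-washout form of [10], and Eq. (19) supplies the self-consistent field to be used in it. We now prove that, *for every $0<\delta<\tau$,*

$$m_*(\tau)\,e^{-\epsilon k_{\max}m_*(\tau)}-k_{\max}\Lambda e^{-N}\ \le\ m(\tau)\ \le\ m_*(\tau-\delta)+\hat m\,e^{-\delta/\epsilon}.\tag{20}$$

Comparing (18) with (19) gives $0\le\Theta-\theta\le\epsilon m$. The Cauchy–Schwarz inequality gives

$$\partial_\theta R=\frac{(1+U)\int k^2du-P^2}{(1+U)^2}>0,$$

so $R(\theta,\tau)\le m_*(\tau)$. Differentiating $(1+U)m_*=P$ along $\Theta(\tau)$, we find

$$(1+U)\,\dot m_*=-\int k(k-m_*)^2du\le0 .$$

Thus (17) applies with $f=m_*(\tau-\delta)$, which proves the upper bound.

For the lower bound we differentiate (10):

$$\epsilon\ddot m=-(1+U)\dot m-\int k(k-m)^2du.\tag{21}$$

Wherever $\dot m>0$, it follows that $\epsilon\ddot m\le-\dot m$. Since $\epsilon\dot m(0)\le k_{\max}\Lambda$, we have $\epsilon\dot m\le k_{\max}\Lambda e^{-N}$, and therefore

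$$m=R(\theta,\tau)-\frac{\epsilon\dot m}{1+U}\ \ge\ R(\theta,\tau)-k_{\max}\Lambda e^{-N}.$$

Replacing $\Theta$ by $\theta$ decreases $U$, and it reduces $P$ by at most the factor $e^{\epsilon k_{\max}m}$. Hence $R(\theta,\tau)\ge m_*e^{-\epsilon k_{\max}m}$. If $m\le m_*$, this gives the lower bound in (20). If $m>m_*$, that bound is immediate.

Equation (21) also shows that $m$ cannot grow again once it has begun to decrease.

For the spectrum used in [5], $du_0=5\Lambda k^4dk/k_{\max}^5$. Put $a=0$ and $x=k_{\max}\sqrt\tau$. From $0\le m_*\le k_{\max}$ we have $0\le\Theta\le k_{\max}\tau$. For any $\Lambda$ and small $x$, it follows that

$$m_*=\frac56\,k_{\max}\frac{\Lambda}{1+\Lambda}\,[1+O(x^2)].\tag{22}$$

Equation (19) also gives $\Theta\le5\Lambda/4k_{\max}$, and so $k\Theta\le5\Lambda/4$. For a weak field we obtain, uniformly in $x$,

$$m_*\sqrt\tau=\frac{5\Lambda}{x^5}\left[1-e^{-x^2}\Big(1+x^2+\frac{x^4}{2}\Big)\right][1+O(\Lambda)].\tag{23}$$

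The leading term reaches its maximum, $0.416\Lambda$, at $x=0.83$. For any fixed $\Lambda$ and $x\to\infty$, both $\Theta$ and $U$ tend to zero, and dominated convergence gives $m_*\sqrt\tau\simeq5\Lambda/x^5$. The growth of the BAU with $k_{\max}$ found in [5] thus describes only the long-wavelength side of a maximum.

### *3.2. The Largest BAU for an Arbitrary Spectrum*

We now allow any helicity, any $m_0$, and any $\kappa(\tau)\ge1$. Let $\Lambda_+\le\Lambda$ be the initial value of $U$. If $\Lambda_+=0$, then $R=0$ and the bound below follows from (17), so assume $\Lambda_+>0$. All integrals in this subsection run over $k>0$.

The idea is to run the spectrum backward from time $\tau$. We write $du_0=e^{\chi}du$, where $\chi(k)=k^2\tau-k\theta$, and let $\bar k=P/U$ be the mean wave number at time $\tau$. The function $e^\chi$ is convex in $k$, so Jensen's inequality gives

$$\bar k^2\tau-\bar k\theta\le\ln(\Lambda_+/U).\tag{24}$$

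Next put $\phi(k)=(e^\chi-1)/k$. The helicity and energy that have been lost are

$$J=\int\phi\,du,\qquad\Lambda_+-U=\int k\phi\,du .$$

The function $\phi$ is increasing for every $\theta$, even when some modes have been amplified. Indeed,

$$k^2\frac{d\phi}{dk}=e^{\chi}\left[k^2\tau+(\chi-1+e^{-\chi})\right]\ge0 .$$

Consequently $\int(k-\bar k)[\phi(k)-\phi(\bar k)]\,du\ge0$, which is

$$\bar kJ\le\Lambda_+-U.\tag{25}$$

We add (24) and (25) and use (16). The unknown history $\theta$ drops out:

$$\bar k^2\tau-a\bar k\ \le\ \Lambda_+-U+\ln\frac{\Lambda_+}{U}.\tag{26}$$

Let $W$ be the Lambert function, defined by $W(z)e^{W(z)}=z$. Inequality (26) implies $U\le W(\Lambda e^{\Lambda+a\bar k-\bar k^2\tau})$. Since $R=\bar kU/(1+U)$, we obtain

$$R\le f(\tau)\equiv\frac{1}{\sqrt\tau}\,M\!\Big(\Lambda,\frac{a}{\sqrt\tau}\Big),\qquad M(\Lambda,b)=\max_{x>0}\ \frac{x\,W(\Lambda e^{\Lambda+bx-x^2})}{1+W(\Lambda e^{\Lambda+bx-x^2})}.\tag{27}$$

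The maximum exists because the maximized function vanishes as $x\to0$ and $x\to\infty$. Substituting $x=k\sqrt\tau$ shows that $f$ decreases with $\tau$. Equation (17) now yields our main result. *For every initial spectrum and every $0<\delta<\tau$,*

$$\boxed{\ m(\tau)\le\frac{1}{\sqrt{\tau-\delta}}\,M\!\Big(\Lambda,\frac{a}{\sqrt{\tau-\delta}}\Big)+\hat m\,e^{-\delta/\epsilon}.\ }\tag{28}$$

The right-hand side does not contain $k_{\max}$. Reflection $k\to-k$, $m\to-m$ gives the same bound on $-m$, with $a=\epsilon\max(-m_0,0)$.

To see that (28) is sharp, take $\kappa=1$ and $m_0\ge0$, and set $b=a/\sqrt\tau$. Let $x_*$ be a maximizer in (27), and put all the energy into a Chern–Simons wave with $k=x_*/\sqrt\tau$. For a single wave number, (24) and (25) are equalities at any value of $\theta$. At $\theta=\Theta$ they give $m_*=f(\tau)$. The lower bound in (20) becomes

$$m(\tau)\sqrt\tau\ \ge\ M e^{-x_*M/N}-x_*\Lambda e^{-N},\qquad M=M(\Lambda,b).\tag{29}$$

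Now choose $\delta=\epsilon\sqrt N$ in (28), and note that $\hat m\sqrt\tau=(b^2N^2+2\Lambda N)^{1/2}$. The two bounds merge at fixed $\Lambda$ and $b$:

$$\lim_{N\to\infty}\ \sup_{\rm spectra}\ m(\tau)\sqrt\tau=M(\Lambda,b).\tag{30}$$

For $b=0$ the maximum can be found explicitly. Take the value of $W\in(0,\Lambda)$ as the variable, so that $x^2=\Lambda-W+\ln(\Lambda/W)$. The logarithmic derivative of $x^2W^2/(1+W)^2$ is

$$\frac{2}{W(1+W)}-\frac{1+W}{Wx^2}.$$

It changes sign once, at $2x^2=(1+W)^2$. At this point $M=W/\sqrt2$. Writing $M_\Lambda=M(\Lambda,0)$, we find

$$\Lambda e^\Lambda=\sqrt{2e}\,M_\Lambda\exp\!\left(2\sqrt2\,M_\Lambda+M_\Lambda^2\right),\qquad x_*=M_\Lambda+\frac1{\sqrt2}.\tag{31}$$

With $\mu=|m|\sqrt\tau$, Eqs. (30) and (31) give inequality (1). For weak fields $M_\Lambda\simeq\Lambda/\sqrt{2e}$, and for strong fields $M_\Lambda\simeq\sqrt\Lambda$.

The effect of an initial asymmetry, including any field amplification it causes, is limited by

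$$M_\Lambda\le M(\Lambda,b)\le M_\Lambda+b\qquad(b\ge0).\tag{32}$$

The first inequality follows from the monotonicity of $W$. For the second, the function maximized in (27) is at most $b$ when $x\le b$. When $x>b$, we write $x=b+(x-b)$ in its prefactor and use $bx-x^2\le-(x-b)^2$.

### *3.3. Limit on the BAU in a Moving Plasma*

A flow transfers energy between wave numbers, so (5) no longer holds. We return to the full system (3), (4), and (8), with nonuniform $m$. Define

$$\bar m=\langle m\rangle,\qquad X=\frac{\lambda\epsilon\sigma}{2}\langle\boldsymbol{\mathcal E}\cdot\mathbf B_Y\rangle,\qquad V=F-\frac{\epsilon\bar m^2}{2}.$$

The quantity $V$ is the sum of the magnetic energy, the kinetic energy, and the free energy of the fluctuations of $m$, in the units of $\Lambda$. In particular, $V\ge\lambda\epsilon\langle B_Y^2\rangle/2$.

Since $\boldsymbol{\mathcal E}\cdot\mathbf B_Y=\mathbf E_Y\cdot\mathbf B_Y$, the average of (8), the balance (12), and the Cauchy–Schwarz inequality give, respectively,

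$$\epsilon\dot{\bar m}=X-\kappa\bar m,\qquad\dot V\le-\mathcal D-\bar mX,\qquad X^2\le\mathcal DV.\tag{33}$$

The last relation is the analogue of Berger's inequality [15]. Put $S=\sqrt{1+V}$ and introduce

$$\Psi(V)=2V-8(S-1)+8\ln\frac{1+S}{2},\qquad\frac{d\Psi}{dV}=2-\frac{4}{1+S}=\frac{2V}{(1+S)^2}.\tag{34}$$

Then (33) and $\kappa\ge1$ give

$$\frac{d}{d\tau}\left[\epsilon\bar m^2+\Psi(V)\right]\le-2\bar m^2+\frac{4\bar mX}{1+S}-\frac{2X^2}{(1+S)^2}=-2\Big(\bar m-\frac{X}{1+S}\Big)^2\le0 .$$

Thus $\epsilon\bar m^2+\Psi(V)$ is a Lyapunov function. We also have $\Psi(0)=0$ and $0\le d\Psi/dV\le V/2$. Therefore, *for every flow and at all times,*

$$\bar m^2\ \le\ \bar m_0^2+\frac{\Psi(V_0)}{\epsilon}\ \le\ \bar m_0^2+\frac{V_0^2}{4\epsilon}.\tag{35}$$

For $\bar m_0=0$, this limit on $|\bar m|$ is linear in the initial energy. The free energy alone gives only a square root, as in (13).

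The coefficient in $\sqrt\epsilon\,|\bar m|\le V_0/2$ cannot be lowered below $1/e$. To see this, take $\kappa=1$ and a Chern–Simons wave with $k=\epsilon^{-1/2}$. To first order in $\Lambda$, Eq. (10) gives $\sqrt\epsilon\,m=\Lambda Ne^{-N}$, which equals $\Lambda/e$ at $N=1$.

The time average obeys a stronger limit. From (33) and (12),

$$\frac{d(\epsilon\bar m^2)}{d\tau}\le X^2-\bar m^2,\qquad X^2\le-F\dot F,\qquad \bar m^2\le-\dot F .$$

Integration gives

$$\int_0^\tau\bar m^2d\tau\le\min\Big(F_0,\ \epsilon\bar m_0^2+\frac{F_0^2}{2}\Big).\tag{36}$$

If all the initial free energy is magnetic, the root-mean-square value of $\bar m$ over $[0,\tau]$ is at most $\min(\Lambda/\sqrt2,\sqrt\Lambda)/\sqrt\tau$. This exceeds $M_\Lambda/\sqrt\tau$ only by the factor $\sqrt e$ for weak fields, and agrees with it to leading order for strong fields. Turbulence can therefore raise the BAU far above the limit of Section 3.2 only during a small fraction of the time.

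## DISCUSSION

We evaluate the formulas for the representative constants $\alpha'=0.010$, $\sigma=100$, and $\gamma=1.2\times10^{-13}$. The last corresponds to an equilibration temperature of about 85 TeV [16]. Between 10 TeV and 160 GeV,

$$c=0.311,\quad\epsilon=1.67\times10^{11},\quad\tau=8.6\times10^{13},\quad N\approx520,\quad\Lambda=1.5\times10^{7}\rho_0,$$

where $\rho_0$ is the initial HMF energy density in units of $T^4$. The units used in (1) are $1/\lambda\epsilon$ and $c/\sqrt\tau$. With $\delta=15\epsilon$, the bounds (28) and (29) differ by less than 2% in the examples below. This is the accuracy within the stated equations; the uncertainties of the transport coefficients are larger.

First, in a plasma at rest without initial asymmetries, $B_{\rm obs}=10^{-10}$ requires

$$\rho_0\ \ge\ \rho_{\min}\simeq\frac{B_{\rm obs}}{c}\,\frac{\gamma}{\lambda}\sqrt{e\,\sigma(\eta-\eta_0)}\approx4.6\times10^{-10}.\tag{37}$$

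This corresponds to a field strength of $3\times10^{-5}T^2$. A Chern–Simons wave with $k\approx8\times10^{-8}$ attains the threshold. For arbitrary flows, (35) still requires $V_0/\lambda\epsilon>1.7\times10^{-11}$.

Second, for the energy $\rho_0=10^{-8}$ used in [5], we have $\Lambda=0.15$ and $M_\Lambda=0.062$. The largest BAU over all spectra in a plasma at rest is then $2.1\times10^{-9}$. For the spectrum of [5], Eq. (22) gives $B\simeq0.034\,k_{\max}$. The observed value is reached at $k_{\max}\approx3\times10^{-9}$, inside the range $10^{-9}$–$10^{-8}$ found there numerically. It is reached again beyond the maximum, at $k_{\max}\approx3\times10^{-7}$. For weak fields, the peak of (23) is 97% of the limit over all spectra.

Third, consider the initial charges of [5], $\Delta=\Delta_1=-\xi_0/6$, where $\xi_0=\xi_{eR}(\eta_0)>0$. Equation (7) gives $\zeta_0=(526/481)\xi_0$, and (11) becomes

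$$B=-1.26\times10^{-3}\,\xi_0+c\,\bar m .$$

For maximal positive helicity in a plasma at rest, the second term is positive. A negative BAU then comes entirely from the conserved $B-L$. For $\xi_0=10^{-10}$, Eq. (22) puts the change of sign at $k_{\max}\approx4\times10^{-12}$, consistent with the negative BAU found in [5] at $k_{\max}=10^{-13}$.

At $\rho_0=10^{-8}$, Eqs. (28) and (32) show that the BAU at 160 GeV is negative for *every* spectrum once $\xi_0>1.7\times10^{-6}$. By (29), a positive BAU is still possible at $\xi_0=1.6\times10^{-6}$. The threshold is thus about 60 times smaller than the value excluded by example in [5]. For arbitrary flows with the same total energy and a uniform initial asymmetry, (35) gives $B<0$ whenever $\xi_0>9\times10^{-5}$.

The second stage of BAU growth seen in [5] is absent for constant coefficients, by (21). It arose there because the Higgs decay rate was taken to vanish at the EWPT. The scattering processes that dominate $\gamma$ keep the rate finite [16].

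Two questions remain open. We have not shown that an MHD flow can approach (35) at a prescribed late time, so sharpness is established only for a plasma at rest. Our results also end with the symmetric phase. They determine the relic BAU if it is frozen in at the transition, as assumed in [5]. In the SM crossover, the conversion of the HMF into an ordinary magnetic field adds a further source [11], whose size is under debate [19], and the present limits do not apply to that contribution.
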